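# Geodesics in the Four-Strand Braid Group are Regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which diagrams of braids on four strands have the minimal number of crossings. We prove that the corresponding words in the Artin generators form a regular language, recognized by an explicit automaton. It follows that the ShortLex normal form of $B_4$ is regular, that $B_4$ has rational growth, and that shortest words can be computed in quadratic time. We also settle the four-strand case of a problem of Stallings, and we compute the exponential growth rate of $B_4$.

## 1 Introduction

A braid has many diagrams, and it is natural to look for one with as few crossings as possible. Such a diagram is a shortest, or *geodesic*, word in the Artin generators $\sigma_i^{\pm1}$ of the braid group $B_n$. A normal form selects one word per braid, and the most useful ones are both geodesic and regular, i.e. recognized by a finite automaton.

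For the larger set of Garside generators, such a normal form exists for all $n$ [4]. For the Artin generators, the situation is well understood on three strands. Berger [3] computed shortest words in $B_3$, and Sabalka [16] and Mairesse and Mathéus [14] described its geodesics and its growth series. Rewriting methods have since produced geodesics in many Artin groups [10, 5]. The most general of them, by Blasco-García, Cumplido, Holt, Morris-Wright and Rees [5], requires that the Coxeter diagram have no subdiagram of type $A_3$, which excludes $B_4$. When the number of strands is unbounded, recognizing geodesic words is co-NP-complete [15].

In his study of the relaxation normal form, which is regular but not geodesic, Jugé [11] records two open questions for $n\ge4$. Is there a regular geodesic normal form in the Artin generators? Is the ShortLex normal form, which selects the lexicographically first geodesic, regular? The regularity of the set of all geodesics and the rationality of the growth series are listed as open in [2]. That article also discusses an unproved algorithm for four strands, and Stallings' problem [12] of whether repeating the last letter of a geodesic preserves geodicity. Fromentin [8] computed 26 terms of the growth series of $B_4$, which were too few to suggest a formula.

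Our main contribution is a positive answer to all these questions for $n=4$.

**Theorem 1.1.** *The following statements hold in $B_4$, for the Artin generators.*

1. *The geodesic words form a regular language.*
2. *The ShortLex normal form is regular, for every ordering of the letters. The spherical and geodesic growth series are rational.*
3. *A geodesic equivalent to a given word of length $\ell$ can be computed in time $O(\ell^2)$.*
4. *If $x$ is a letter and $uxv$ is geodesic, then $uxxv$ is geodesic.*
5. *The exponential growth rate is the largest real root $\lambda=2.938\ldots$ of $\lambda^2(\lambda-1)^2(3-\lambda)=2$.*

Our automaton moves particles on the six pairs of strands. Its rule comes from the pattern of non-zero entries of Krammer's matrices at $t=0$ [13], although we use no representation theory. Our proof that accepted words are geodesic is in the spirit of Tits' solution of the word problem in Coxeter groups [17], and of Chepoi's inductive construction of universal covers [6]. Two-generator moves like our relations (R3) appear in [10, 18]. Vernitski [18] showed that moves of length at most three do not suffice to shorten words in $B_4$.

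We present the automaton in section 2 and prove it correct in section 3. Items 2 to 4 are proved in section 4, and item 5 in section 5. No step relies on a computer.

## 2 Geodesics are Regular: Key Ideas

### 2.1 Braids and Sites

We write $a,b,c$ for $\sigma_1,\sigma_2,\sigma_3$, and $A,B,C$ for their inverses. The inverse of a letter $x$ is also denoted by $\bar x$. The *sites* are the six pairs of positions
$$a=\{1,2\},\quad b=\{2,3\},\quad c=\{3,4\},\quad p=\{1,3\},\quad q=\{2,4\},\quad z=\{1,4\}.$$
They form a set $V$. Sets of sites are written in brackets, so that $[abp]=\{a,b,p\}$.

A set $S\subseteq V$ is also a tournament on $\{1,2,3,4\}$: for $i<j$, the edge is $i\to j$ if $\{i,j\}\notin S$, and $j\to i$ otherwise. We call $S$ an *inversion set* if this tournament is a linear order. Two inversion sets are *neighbors* if they differ by one site. Any two inversion sets $S,S'$ are joined by a path of $|S\triangle S'|$ such changes.

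We use the following classical facts [9, 7].

- Two positive words for the same braid are related by positive Artin relations.
- A positive braid $s$ is *simple* if any two strands cross at most once. The set $N(s)$ of crossing pairs, named by their final positions, is an inversion set, and $N$ is a bijection.
- The generator $\sigma_i$ right-divides a simple braid $s$ if $\{i,i+1\}\in N(s)$, and $s\sigma_i$ is simple otherwise.
- The simple braid $\Delta$ with $N(\Delta)=V$ satisfies $w\Delta=\Delta\varphi(w)$, where $\varphi$ exchanges $a$ and $c$.

For example, the braids $ab$, $ba$, $bc$, $aba$, $abc$, $cba$, $acb$, $bac$ have the inversion sets $[bp]$, $[ap]$, $[cq]$, $[abp]$, $[cqz]$, $[apz]$, $[bpq]$, $[acz]$.

### 2.2 Runs

A letter $\sigma_i^{\pm1}$ has its *own site* $e=\{i,i+1\}$. The transposition $(i\ \ i+1)$ induces a permutation $\tau$ of the sites, which has two orbits of size two, called *blocks*.

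| letter | own site | blocks (short site, long site) | other fixed site |
|---|---|---|---|
| $a,A$ | $a$ | $(b,p)$, $(q,z)$ | $c$ |
| $b,B$ | $b$ | $(a,p)$, $(c,q)$ | $z$ |
| $c,C$ | $c$ | $(b,q)$, $(p,z)$ | $a$ |

The *resting site* of a block is its long site if the letter is positive, and its short site if the letter is negative.

**Definition 2.1 (Runs).** A *configuration* is a set of sites, each viewed as occupied by a particle. A *step* along a letter $x$ is possible when the own site of $x$ is occupied, for $x$ positive, or empty, for $x$ negative. Every particle then moves according to $\tau$, except that a particle that is alone in its block and at the resting site may instead *stay*. A *run* on a word is a sequence of steps along its letters, starting from any configuration.

The *table* of a configuration is its intersection with $[bpqz]$. The tables with two particles are the *rows* $[bp],[qz]$, the *columns* $[bq],[pz]$ and the *diagonals* $[bz],[pq]$. A *syllable* is a maximal factor without the letters $b$ and $B$.

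**Definition 2.2 (Accepted words).** A run is *valid* if, in no syllable, it shows both a row and a column, the configurations at both ends of the syllable being included. A word is *$k$-accepted* if it has a valid run with $k$ particles, and *accepted* if it is $k$-accepted for some $k$.

For instance, $aA$ and $abAB$ have no run, and $ACBAcbACba$ has a run but no valid run.

Runs have three symmetries.

- The *flip* $\varphi$ exchanges $a$ with $c$ and $p$ with $q$.
- The *mirror* $w\mapsto w^*$ inverts each letter in place and complements each configuration. It exchanges $k$ and $h:=6-k$.
- A run read backwards is a run on the reversed word.

We set $\hat w=\varphi(w^*)$.

### 2.3 Recognizing Geodesics

The following two results are proved in section 3.

**Proposition 2.3.** *If $u$ is accepted and $ux$ is not, where $x$ is a letter, then one can compute in linear time a word of length $|u|-1$ that represents the braid $ux$.*

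**Proposition 2.4.** *Every accepted word is geodesic.*

The first result rests on flows in networks. For the second one, we fix $k$, and we let $B_4$ act on the $k$-accepted words, taken up to certain moves, by appending or cancelling letters. Together they give our main result.

**Theorem 2.5.** *A four-strand braid word is geodesic if and only if it is accepted.*

A non-deterministic automaton with at most $128$ states recognizes the accepted words. It remembers a configuration, and which of the two shapes, row or column, it has chosen to avoid in the current syllable. This proves item 1 of Theorem 1.1.

## 3 Geodesics are Regular: Rigorous Proofs

### 3.1 First Proofs

In this subsection and the next, we consider either the runs with a fixed number $k$ of particles, or all runs together. Let $\mathcal F^\circ(w)$ be the set of final configurations of runs on $w$, and $\mathcal F(w)$ that of valid runs. We call $w$ *tidy* if these sets are equal.

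**Lemma 3.1.**

1. *Commuting adjacent letters $a^{\pm1}$ and $c^{\pm1}$ does not change the pairs of initial and final configurations of valid runs.*
2. *Every accepted word can be made tidy by such commutations.*
3. *For fixed $k$, this can be done without changing the last letter, unless this letter is $a^{\pm1}$ and the tables in $\mathcal F(w)$ are exactly the rows and the diagonals, or the flipped situation occurs.*

*Proof.* (1) Only the table matters. A single particle has two coordinates, which the two letters change independently. Three particles are handled by the mirror. With two particles, suppose that the run avoids columns in the syllable. Then $a^{\pm1}$ fixes the rows and exchanges the diagonals. In other words, it acts as the exchange of the two columns, which commutes with the steps of $c^{\pm1}$.

(2) We treat the syllables from left to right. Each one can be written $a^ic^j$, and we may assume $ij\ne0$. Let $\mathcal I$ be the set of two-particle tables with which a run can enter it. If $\mathcal I$ is empty, every order is tidy. We claim that the order $a^ic^j$ is tidy if $\mathcal I$ contains a non-column. By symmetry, this proves (2).

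The letter $a^{\pm1}$ neither creates nor destroys a row, and the same holds for $c^{\pm1}$ and columns. Hence an invalid run shows a column, then a diagonal at the end of $a^i$, then a row.

Suppose that it ends at a diagonal. Exchanging the two rows after its last column shows that both diagonals can be reached at the end of $a^i$. We then read $c^j$ without staying.

Suppose that it ends at a row. Call *resting row* the row formed by the resting sites of $c^{\pm1}$. One step leads to it from every non-column, and from it to every non-column. If $|j|=1$, the final row is the resting row. So $c^j$ leads to the final row from every non-column. We start from a non-column of $\mathcal I$ and read $a^i$ without staying.

(3) The order $c^ja^i$ is tidy unless $\mathcal I$ consists of rows. In that case, the final tables of valid runs are either all four non-columns, or the resting row alone. In the latter case all runs on $c^ja^i$ are valid. ∎

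**Lemma 3.2.** *Let $I,J\in\mathcal F^\circ(w)$. The passage from $I$ to $J$ splits into disjoint changes, each removing at most one site and adding at most one site, such that each change applied alone to $I$ gives an element of $\mathcal F^\circ(w)$. The same holds for $\mathcal F(w)$.*

*Proof.* Draw a directed line for each pair of strands, carrying flow $0$ or $1$. Prescribe this flow on both sides of each crossing of the pair. A particle that stays jumps to the other line of its block, so we add an arc of capacity $1$ for each possible jump. Attach all lines to a source and a sink. We identify these two nodes or, if $k$ is fixed, we join them by a return arc with flow $k$.

Runs are the integer circulations of this network. The difference of two circulations is a sum of simple cycles that agree in sign with it, and each of them can be added alone [1, §3.5]. A simple cycle visits the sink at most once. The statement about $\mathcal F(w)$ follows from Lemma 3.1. ∎

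For either family, assumed non-empty, we set
$$\rho_w(S)=\min_I|I\cap S|,\qquad f_w(S)=|S|-2\rho_w(S).$$
Changing one site of $S$ changes $f_w(S)$ by $\pm1$. Lemma 3.2 has two consequences.

**(E1)** Every chain of sets has a common minimizer $I$. Indeed, let $I$ minimize the sum over the chain. A change that improves $I$ on one set would not worsen it on the others.

**(E2)** If $e\notin S$ and some configuration contains $e$, then some minimizer for $S$ contains $e$. Likewise, if $e\in S$ and some configuration omits $e$, then some minimizer omits $e$.

Let $x$ be a letter with own site $e$. A set $S$ is *on the side of* $x$ if $e\in S$ for $x$ positive, or $e\notin S$ for $x$ negative. It is *$x$-compatible* if, moreover, no block meets $S$ in exactly its non-resting site. This last condition says that the edge $e$ lies in no directed triangle, so it holds for inversion sets.

For $S$ compatible, we set $S^-=\tau(S)\triangle\{e\}$, which is the tournament $S$ with two vertices renamed. Staying never decreases the number of particles that end in $S$, and a step without staying never harms validity. Thus (E2) gives, for both families, the *pullback formula*
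$$f_{ux}(S)=f_u(S^-)-1,\quad\text{i.e.}\quad \rho_{ux}(S)=\begin{cases}\rho_u(S^-)+1&\text{if $x$ is positive,}\\ \rho_u(S^-)&\text{if $x$ is negative.}\end{cases}\tag{P}$$

Finally, $\mathcal F^\circ(ux)$ is closed under *shifting*, i.e. moving a particle that is alone in a block of $x$ to the resting site. Indeed, such a particle came from the resting site and could have stayed.

### 3.2 Proving Proposition 2.3

An inversion set is *essential* for $w$ if $f_w$ is larger at each of its three neighbors. In this subsection, $f_w$ refers to $\mathcal F^\circ(w)$. For the empty word, $f_\varepsilon(S)$ equals $|S|$ if all runs are counted, and $\min(|S|,2h-|S|)$ if $k$ is fixed.

**Lemma 3.3.** *Every essential set for $w=ux$ is on the side of $x$.*

*Proof.* *Step 1.* If $S$ is not on the side of $x$, changing $e$ lowers $f_w$. Suppose now that $S$ is on the side of $x$, and that a block meets $S$ in exactly its non-resting site $n$. Let $r$ be the resting site. Then changing $n$ or $r$ lowers $f_w$. Otherwise, a common minimizer of $S\setminus\{n\}\subset S\subset S\cup\{r\}$ would contain $n$ and not $r$, and shifting would improve it.

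Hence, for every $S$, there is a compatible $T$ with $f_w(S)=f_w(T)+|S\triangle T|$.

*Step 2.* Let $T$ be a tournament with the edges $i\to j$ and
$$m\to i,\quad m\to j,\quad i\to l,\quad j\to l,\quad l\to m.$$
Consider the linear orders $D_1=(l,m,i,j)$, $D_2=(i,j,l,m)$ and $D_3=(m,i,j,l)$. We claim that, for every word $w$ with a run,
$$\min\{f_w(D_1),\,f_w(D_2),\,f_w(D_3)+1\}\le f_w(T).$$
This holds whenever reversing one of the five displayed edges lowers $f_w$, because the result is $D_3$ or is one change away from $D_1$ or $D_2$.

Such an edge exists for the empty word, since $\emptyset$ and $V$ both differ from $T$ on one of the five edges. By Step 1, it also exists if the own site of the last letter is one of these edges, each of which lies in a directed triangle. Otherwise, that site is $\{i,j\}$. Reversing it changes the four values by the same amount, so we may assume that the four tournaments are on the side of the last letter. They are then compatible, and the claim follows from (P) by induction on the length.

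*Step 3.* Let $S$ be essential and not on the side of $x$, and take $T$ as in Step 1. If two consecutive elements of the order $S$ were reversed in $T$, exchanging them would lower $f_w$. So $S$ is a directed path in $T$, and $e$ is a backward edge that lies in no directed triangle.

This forces $S=(j,l,m,i)$, with $T$ as in Step 2 and $e=\{i,j\}$. The distances from $S$ to $T,D_1,D_2,D_3$ are $3,3,3,4$. By Step 2, some $D_r$ satisfies $f_w(D_r)\le f_w(S)-|S\triangle D_r|$. Then $f_w$ decreases along a shortest path of inversion sets from $S$ to $D_r$, a contradiction. ∎

*Proof of Proposition 2.3.* We count all runs. For every word $u$ with a run and every simple braid $s$, we construct a word of length $|u|+f_u(N(s))$ for the braid $us^{-1}$. This is clear if $u$ is empty.

Let $u=u'y$. Passing to a neighbor of $N(s)$ multiplies $s^{-1}$ on the right by one letter. Following decreasing values of $f_u$, we may therefore assume that $N(s)$ is essential, hence on the side of $y$. Then $us^{-1}=u'(s\bar y)^{-1}$, where $s\bar y$ is simple with inversion set $N(s)^-$. We conclude by (P) and induction.

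Now let $u$ be accepted and $ux$ not accepted. By Lemma 3.1 and the mirror, we may assume that $u$ is tidy and $x$ is negative. The own site $e$ of $x$ is then occupied in all of $\mathcal F^\circ(u)$, so $f_u(\{e\})=-1$, and we take $s=\bar x$. Tidying $u$, computing the families of its prefixes, and the backward construction all take constant time per letter. ∎

### 3.3 Moves

From now on, $k\in\{1,\dots,5\}$ is fixed, "accepted" means $k$-accepted, and $\rho_w$, $f_w$ refer to $\mathcal F(w)$. The *cost* of a word is the sum of $h$ for each positive letter and $k$ for each negative letter. A word is *saturated* if it is a positive word for a simple braid of length $k$, or the mirror of a positive word for a simple braid of length $h$.

We consider the following relations $r\leftrightarrow r'$, and their images under the flip and the mirror.

- **(R1)** $xy\leftrightarrow yx$, for $x\in\{a,A\}$ and $y\in\{c,C\}$.
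- **(R2)** $aba\leftrightarrow bab$.
- **(R3)** $\bar xy^mx\leftrightarrow yx^m\bar y$, for $\{x,y\}=\{a,b\}$ and $m\neq0$.
- **(R4)** $r\leftrightarrow r'$, for saturated words such that $r=r'$ or $r=\Delta^{\pm1}r'$ in $B_4$.
- **(R5)** $cb^{m+1}a\leftrightarrow BCa^mB$ if $k=3$, and $cB^ma\leftrightarrow BCA^{m+1}B$ if $k=2$, for $m\ge1$.

In (R5) we have $r=\Delta r'$, because $cb^na=cba\cdot ba^{n-1}B=\Delta BCa^{n-1}B$ for all $n\in\mathbb Z$. For $m=0$, (R5) becomes an instance of (R4).

Applying a relation replaces $trv$ by $t'r'v$, where $t'=t$ if $r=r'$ in $B_4$, and $t'=\varphi(t)$ otherwise. This preserves the cost and the coset $\langle\Delta\rangle w$.

**Lemma 3.4.** *Applying a relation preserves $\mathcal F(w)$. A saturated word has a single run, and its final configuration is an inversion set.*

*Proof.* The relation (R1) was treated in Lemma 3.1. For the others, we first compare the endpoints of the runs on both sides.

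By the three symmetries, (R2) and (R3) reduce to $aba\leftrightarrow bab$ and $ab^mA\leftrightarrow Ba^mb$ with $m\ge1$. These letters act independently on $[abp]$ and on $[cqz]$. In the first relation, $[abp]$ is full throughout. In the second, both sides lead only from $[ap]$ to $[bp]$. On $[cqz]$, both sides send a single particle, or a single hole, from $c$, $q$, $z$ respectively to the following sites.

| relation | particle | hole |
|---|---|---|
| $aba\leftrightarrow bab$ | $[z],\ [qz],\ [cqz]$ | $[cqz],\ [cq],\ [c]$ |
| $m=1$ | $[qz],\ [q],\ [cqz]$ | $[cz],\ [cqz],\ [c]$ |
| $m\ge2$ | $[cqz],\ [q],\ [cqz]$ | $[cz],\ [cqz],\ [cz]$ |

For (R4), an induction shows that a run on a positive word for a simple braid $s$ ends at a superset of $N(s)$. If $|s|=k$, the only run is therefore the one in which the particles follow the pairs that cross, and never stay. For the negative word $\Delta^{-1}s$, the holes follow the pairs that cross. This run has the same final configuration, and the flipped initial configuration.

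For (R5), let $\mathcal Q=\{[acp],[apz]\}$ if $k=3$, and $\mathcal Q=\{[ac],[az]\}$ if $k=2$. Direct inspection shows that the runs on the left side join exactly the pairs in $\varphi(\mathcal Q)\times\mathcal Q$. On the right side, the middle syllable begins and ends with $b$ empty. A row shown after its letter $C$ would persist, hence would be $[qz]$, which comes only from $[bp]$. So this syllable shows no row. It begins and ends with the table $[pq]$ or $[pz]$, and all four combinations occur. This gives the pairs in $\mathcal Q\times\mathcal Q$.

It remains to check validity in the syllables that $r'$ shares with $t'$ or $v$. If $r'$ contains no $b^{\pm1}$, it is saturated and its table is empty or full. Otherwise, by reversal, it suffices to show that a row or a column shown before the first $b^{\pm1}$ of $r'$ has the shape of the initial table.

This is clear for (R4), where no particle stays. In the other cases we may assume that $r'$ begins with $ab$ or $aB$. The letter $a$ creates no row. A column shown before $b$ is $[bq]$, which comes only from $[pz]$. No column is shown before $B$, since $b$ and $p$ are then empty in (R3), and the table has at most one particle in (R5). ∎

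A *move* is an application of a relation to an accepted word, with one restriction. For (R3) and (R5), the word $tr$ must remain accepted when $m$ is replaced by any integer from $\pm1$ to $m$, for (R3), or from $0$ to $m$, for (R5). By Lemma 3.4, this condition is the same for both sides.

We write $\sim$ for the equivalence generated by moves, and we say that $w$ *ends with* $r$ if $w\sim tr$ for some $t$. An *end move* is a move with $v$ empty.

### 3.4 Descents

Let $k\in\{2,3,4\}$ and let $w$ be accepted. A site is *forced* if it is occupied in all of $\mathcal F(w)$, or empty in all of it. A letter $x$ is a *descent* of $w$ if $w\bar x$ is not accepted. Equivalently, its own site is forced occupied for $x$ positive, or forced empty for $x$ negative.

We call $w$ a *reset* if $\mathcal F(w)$ is a single inversion set. A letter $x$ is a *good last letter* of $w$ if $w\sim ux$ with $ux$ tidy. Shifting and Lemma 3.3 then apply to $\mathcal F(w)$.

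**Proposition 3.5.** *An accepted word ends with each of its descents.*

We proceed by induction on the cost, for the three values of $k$ together. We say that $w$ is *settled* if the proposition holds for $w$ and for all cheaper words. We use four facts.

**(F1)** If $w$ is settled and all sites of $N(s)$ are forced occupied, then $w$ ends with $s$. Indeed, take a descent in $N(s)$, pull back, and repeat. If they are all forced empty, $w$ ends with $s^*$.

**(F2)** Let $S$ be essential for $w\sim ux$, with $ux$ tidy. Then $S$ is on the side of $x$. Moreover, either $S^-$ is essential for $u$, or $\tau(S)=S$ and $\rho_u(S)=\rho_w(S)$. Indeed, by (P), the only neighbor of $S^-$ that can be lower is $\tau(S)$. This set is an inversion set only when it equals $S$.

**(F3)** Suppose that all words cheaper than $w$ are settled, and that $w$ ends with a side of (R3) or (R5). Then a word equivalent to $w$ admits an end move of one of these types, with the same two last letters. Indeed, if the restriction fails for some exponent, a proper prefix has a descent from which we obtain a side of (R3) as a suffix. For instance, if $tcb^ja$ is not accepted, then $tcb^j$ ends with $A$. It then suffices to take a shortest side of (R3).

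**(F4)** We have $\rho_{w^*}(V\setminus S)=\rho_w(S)+h-|S|$, and complementation preserves essential sets.

A set $S$ fails to be essential when a smaller neighbor has the same value of $\rho$, or a larger neighbor has a larger value. We need the following lists.

| set | neighbors |
|---|---|
| $[ap]$ | $[a],\ [abp],\ [apz]$ |
| $[bp]$ | $[b],\ [abp],\ [bpq]$ |
| $[abp]$ | $[ap],\ [bp],\ [abpz]$ |
| $[bpq]$ | $[bp],\ [bq],\ [bpqz]$ |

**Lemma 3.6.** *Let $w$ be settled, and write $\rho=\rho_w$.*

1. *If $\rho[ac]\ge1$, then $a$, $c$ or $B$ is a descent.*
2. *If $S$ is essential, $\rho(S)=1$ and $|S|\ge2$, then $|S|\le5-k$ and $S\ne[ac]$. If $|S|=3$, then $S$ is $[apz]$ or $[cqz]$.*
3. *If $[ap]$ is essential and $\rho[ap]=1$, then $w$ ends with $aB^m$, $m\ge1$.*
4. *If $k=3$, $[bpq]$ is essential and $\rho[bpq]=2$, then $w$ ends with $bA$ or $bC$.*
5. *If $[bp]$ is essential and $\rho[bp]=1$, then $w$ ends with $bA^m$, $m\ge1$, or $k=2$ and $w$ ends with $BCA^m$, $m\ge0$.*
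6. *If $\rho[abp]\ge2$, then $w$ ends with $ab^m$ or $ba^m$, $m\ge1$, or with one of the following words, where $m\ge0$: $ABC$ if $k=2$, $BCa^m$ if $k=3$, and $Cb^m$ if $k=4$.*

*Proof.* We use induction on the cost. The empty word satisfies none of the hypotheses of (1) to (5), so we write $w\sim ux$ with $ux$ tidy.

(1) If $x\in\{A,C\}$, the other site of $[ac]$ is forced occupied. So only $x=b$ needs an argument. Descending from $[ac]$ to an essential set gives $S\ni b$ with $\rho(S)\ge1+|S\setminus[ac]|$. Since $k\le4$, we have $S\ne V$, so $S$ does not contain both $a$ and $c$. Hence it contains exactly one of them, and all its sites are forced occupied.

(2) If $x$ were positive, a smaller neighbor containing $e$ would have $\rho=1$. So $x$ is negative, and $\rho(V\setminus\{e\})=k\ge2$. A larger neighbor avoiding $e$ has $1=\rho\ge k-4+|S|$, which gives the bound. If $|S|=3$, then $S^-$ has four sites and is not essential. So $\tau(S)=S$, which leaves $[apz]$ and $[cqz]$. If $S=[ac]$, then $x=B$ and $S^-=[bpq]$, contradicting (F2).

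(3) Here $x$ is $B$ or $C$, and $S^-$ is $[abp]$ or $[acz]$, which is not essential. So $x=B$ and $\rho_u[ap]=1$. Also $\rho_u[abpz]=\rho[apz]=1$. Hence $a$ is a descent of $u$, or $[ap]$ is essential for $u$.

(4) By (F2), $S^-$ is essential. The case $x=b$ gives $S^-=[ac]$, which (2) excludes. If $x=A$, then $S^-=[abpz]$. By (F4), item (3) applies to $\hat u$, so $u$ ends with $b$. The case $x=C$ is symmetric.

(5) Here $x$ is $A$ or $C$. Let $x=A$. Then $\rho_u[bp]=\rho_u[abp]=1$. We are done if $b$ is a descent of $u$, or if $[bp]$ is essential for $u$. Otherwise $\rho_u[bpq]=2$. If $k=2$, then $u$ ends with $BCA$ by (F1). If $k=3$, then
$$\rho_u[bpqz]\le\rho_u[abpqz]=\rho[bpqz]\le2.$$
So $C$ is not a descent of $u$, and $[bpq]$ is essential for $u$. By (4), $u$ ends with $bA$.

Let $x=C$. Then $[cqz]$ is essential for $u$, so $k=2$ and $u$ ends with $B$ or $A$. In the first case we are done. In the second, $w$ ends with $A$. This letter is good by Lemma 3.1(3), since $[qz]\notin\mathcal F(w)$, and we are back to the case $x=A$.

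For $k=2$, items (3) and (5), the lists of neighbors and (F1) give two statements.

- (†) If $\rho[ap]\ge1$, then $w$ ends with $aB^m$, $m\ge0$, or with $ABC$ or $BCB$.
- (‡) If $\rho[bp]\ge1$, then $w$ ends with $bA^m$, $m\ge0$, or with $C$.

(6) For $k=2$, use (F1). Let $k\ge3$. If $\rho[ap]=2$ or $\rho[bp]=2$, then $w$ ends with $ba$ or $ab$. Suppose that $\rho[abpz]\ge3$. If $k=3$, then $w$ ends with $BC$. If $k=4$, then (†) applies to $\hat w$, so $w$ ends with $Cb^m$, $cba$ or $bab$.

Otherwise $[abp]$ is essential, $\rho[abp]=2$, and $x\in\{a,b,C\}$. If $x=b$, then $[ap]$ is not essential for $u$, because (3) would make $B$ a descent of $u$. If $x=a$, then $[bp]$ is not essential for $u$, by (5). In both cases (F2) gives $\rho_u[abp]=2$. The list in (6) is stable under appending $a$ or $b$, thanks to the moves $BCb\sim cBC$ and $Ca\sim aC$.

Finally, let $x=C$ and $k=3$. Then $[acqz]$ is essential for $u$, and (5) applied to $u^*$ shows that $u$ ends with $a$. So $w$ ends with $a$. This letter is good since $[aqz]\notin\mathcal F(w)$, and we are back to the case $x=a$. ∎

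**Lemma 3.7.** *Let $w=uA$ be accepted, and suppose that all cheaper words are settled.*

1. *If $c$ is a descent of $w$, then $w$ ends with $cA$ or with a saturated word.*
2. *If $b$ is a descent of $w$, then one of the following holds:*
   - *$w$ ends with a saturated word;*
   - *an end move of type (R3) or (R5) exchanges the last letters $A$ and $b$;*
   - *$w$ is exceptional, meaning that $k=3$ and $u$ ends with $BC^m$, $m\ge2$, or $k=4$ and $u$ ends with $Bc^m$, $m\ge1$.*

   *The site $p$ is forced in the first two cases, and not in the third.*

*Proof.* Note that $a$ is not a descent of $u$.

(1) We have $\rho_u[ac]=1$. Suppose that $c$ is not a descent of $u$. By Lemma 3.6(1), $u\sim u'B$. If $k=4$, then $BA$ is saturated. Otherwise, (P) gives $\rho_{u'}[bpq]=1$ and $\rho_{u'}[bp]=\rho_{u'}[bq]=0$. By Lemma 3.6(2), $\rho_{u'}[bpqz]=2$.

If $k=2$, then $w$ ends with $ACBA$. If $k=3$, the mirror of Lemma 3.6(1) shows that $A$ or $C$ is a descent of $u'$, so $w$ ends with $ABA$ or $CBA$. These words are saturated.

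(2) We have $\rho_u[ap]=1$, and there are three cases.

If $[ap]$ is essential for $u$, then $w$ ends with $aB^mA$.

If $\rho_u[abp]=2$, then Lemma 3.6(6) shows that $w$ ends with $ab^mA$, or with $ABCA$, $BCA$ or $Cb^mA$ for $k=2,3,4$ respectively.

Let $\rho_u[apz]=2$. If $k=2$, then $w$ ends with $BCBA$. Otherwise, consider $\hat u$. It has $h$ particles, $C$ is not one of its descents, and $\rho_{\hat u}[abp]=h-1$.

- If $k=3$, Lemma 3.6(6) shows that $u$ ends with $CB^m$ or $BC^m$, $m\ge1$.
- If $k=4$, then $[abp]$ is not essential for $\hat u$. The equality $\rho_{\hat u}[abpz]=2$ would make $C$ a descent. So (†) or (‡) applies, and $u$ ends with $Cb^m$ or $Bc^m$, $m\ge0$.

Each suffix of $w$ thus obtained is saturated, a side of (R3) or (R5), or exceptional. We conclude by (F3). The computations of Lemma 3.4 show that $p$ is forced in the first two cases.

An exceptional word ends with $BAC\cdot C^{m-1}$ or $BA\cdot c^m$, whose first factor is saturated. So $\mathcal F(w)=\{[bqp],[bqz]\}$ if $k=3$, and $\mathcal F(w)=\{[bcqp],[bcqz]\}$ if $k=4$. ∎

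*Proof of Proposition 3.5.* Let $y\ne x$ be a descent of $w=ux$. If $w$ ends with a saturated word, then (R4) realizes all its descents.

Suppose first that $x$ and $y$ have the same sign, say positive. If they commute, $y$ is a descent of $u$ by (P). Otherwise $b$ is forced, so $x$ is good. Shifting then shows that the long site in the block of $x$ containing the site of $y$ is forced occupied. By (P) and (F1), $u$ ends with $xy$, and we apply (R2).

Suppose now that the signs differ. By symmetry, $(x,y)$ is $(A,c)$, $(A,b)$ or $(B,a)$. Lemma 3.7 treats the first two pairs, except for exceptional words. For $k=3$, these end with $acb\,C^{m-1}\sim aB^{m-1}cb$. For $k=4$, they end with $c$, and the case of equal signs applies.

Let $(x,y)=(B,a)$. Then $\rho_u[bp]=1$, and $b$ is not a descent of $u$. There are three cases.

- If $[bp]$ is essential for $u$, then $w$ ends with $bA^mB$, or $k=2$ and $w$ ends with $BCA^mB$. These words are saturated or sides of (R3) or (R5), except for $BCB\sim CBC$. That one reduces to the pair $(C,a)$, already treated.
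- If $\rho_u[abp]=2$, then $w$ ends with $ba^mB$, or with $ABCB$, $BCa^mB$ or $CB$ for $k=2,3,4$ respectively. Again these are saturated or sides of (R3) or (R5).
- Let $\rho_u[bpq]=2$. If $k=2$, then $w$ ends with $BACB$. If $\rho_u[bpqz]=3$, then $w$ ends with $ACB$ for $k=3$, and with $AB$ or $CB$ for $k=4$, by the mirror of Lemma 3.6(1). All these words are saturated. Otherwise $[bpq]$ is essential, and the mirror of Lemma 3.6(2) excludes $k=4$. By Lemma 3.6(4), $w$ ends with $bAB\sim ABa$ or with $bCB\sim CBc$. In the last case, the case of equal signs applies. ∎

We need one more consequence of Lemma 3.7.

**Lemma 3.8.** *No accepted word $u$ satisfies $\rho_u[ap]=\rho_u[bp]=\rho_u[abp]=1$.*

*Proof.* Some $I\in\mathcal F(u)$ would meet $[abp]$ in $[p]$. So $uA$ is accepted, $b$ is one of its descents, and $\rho_{uA}[bp]=1$.

If $uA$ is not exceptional, then $p$ is forced in $uA$, hence forced empty. By (P), $B$ is a descent of $u$. Shifting the particle of $I$ from $p$ to $a$ gives $\rho_u[bp]=0$.

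If $uA$ is exceptional, then $u\sim tBC^m$ or $u\sim tBc^m$. The family $\mathcal F(tB)$ contains $[pqz]$ or $[cpqz]$ respectively. By shifting, it contains $[aqz]$ or $[acqz]$. The last syllable can lead from this configuration to itself, so again $\rho_u[bp]=0$. ∎

### 3.5 Proving Proposition 2.4

We keep $k\in\{2,3,4\}$. Let $\mathcal G$ be the graph whose vertices are the $\sim$-classes of accepted words. Whenever $gx$ is accepted, there is an *ascending* edge from $g$ to $gx$ labelled $x$, and a *descending* edge back labelled $\bar x$.

By Proposition 3.5, each vertex has an outgoing edge with each label. It is unique if it ascends, but descending edges are not yet known to be unique. The flip acts on $\mathcal G$.

For a simple braid $s$, let $J(s)$ be its set of crossing pairs, named by their initial positions. This is an inversion set. Applying (P) to each edge shows that every path from a vertex $t$, labelled by a positive word for $s$, has exactly
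$$\mu_t(s):=\max_{I\in\mathcal F(t)}|I\cap J(s)|=k-\rho_t(V\setminus J(s))\tag{M}$$
ascending edges.

A *$\Delta$-path* is a path labelled by a positive word for $\Delta$. It has $k$ ascents, each raising the cost by $h$, and $h$ descents, each lowering it by $k$. We call it *low* if its first $k$ edges do not all ascend. The vertices of a $\Delta$-path from $t$ have cost at most $\operatorname{cost}(t)+kh$, and this bound is strict if the path is low.

Consider an end move, not of type (R4), that rewrites $g=vx$ as $v'y$. We define its *detour* $\pi(x,y)$ as follows, with $\pi(y,x)=\pi(x,y)^{-1}$.

- If $x$ and $y$ commute, $\pi(x,y)=\bar yx$.
- If they are adjacent and have the same sign, $\pi(x,y)=\bar y\bar xyx$.
- If $x$ and $y$ are adjacent and positive, the long site that their generators share is forced whenever a move exchanges the last letters $x$ and $\bar y$. We set $\pi(x,\bar y)=\bar yxyx$ if that site is occupied, and $\pi(x,\bar y)=yxy\bar x$ if it is empty.

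The detour depends only on the two letters and on $\mathcal F(g)$. *It labels a path from $v$ to $v'$ whose vertices are all cheaper than $g$.* This is immediate for (R1), (R2), and (R3) with $m=\pm1$. Otherwise, we pass through the move with the previous exponent, which the restriction on moves provides. For instance, the path for $Ab^ma\leftrightarrow ba^mB$ is
$$tAb^m,\quad tAb^{m-1},\quad tAb^{m-1}a\sim tba^{m-1}B,\quad tba^{m-1},\quad tba^m,$$
and (R5) works in the same way.

**Proposition 3.9.** *The following statements hold for all $N$.*

- *$(\mathrm A_N)$ Each vertex of cost at most $N$ has exactly one outgoing edge with each label.*
- *$(\mathrm B_N)$ If $\operatorname{cost}(t)+kh\le N$, every $\Delta$-path from $t$ ends at $\varphi(t)$.*
- *$(\mathrm C_N)$ Two paths from the same vertex, labelled by the two sides of a positive Artin relation and with all costs at most $N$, have the same endpoint.*

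*Proof.* We assume the three statements for $N-1$.

*Step 1: $(\mathrm B_N)$ holds for low paths.* Call a simple braid $s$ *deficient* if $\mu_t(s)<\min(|s|,k)$. Equivalently, the set $S=V\setminus J(s)$ satisfies $f_t(S)<f_\varepsilon(S)$. The prefix of length $k$ of a low path is deficient, and every $\Delta$-path with a deficient prefix is low.

By $(\mathrm C_{N-1})$, all $\Delta$-paths with a given deficient prefix $s$ have the same endpoint. This endpoint is unchanged when $s$ is replaced by a deficient braid of the form $s\sigma_i^{\pm1}$, since one $\Delta$-path passes through both. Passing to a neighbor of $S$ that lowers $f_t$ preserves deficiency. So we may assume that $S$ is essential.

The word $t$ is not empty, so $t\sim t'x$ with $S$ on the side of $x$. If $x$ is positive, then $xs$ is simple. We choose a path through $s$ labelled $r\varphi(x)$, where $xr=\Delta$. By $(\mathrm B_{N-1})$ at $t'$, it ends at $\varphi(t')\varphi(x)=\varphi(t)$.

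If $x$ is negative, then $s$ begins with $\bar x$. We choose a path through $s$ labelled $\bar xr$. Its first edge leads to $t'$, and $r\varphi(\bar x)=\Delta$. By $(\mathrm B_{N-1})$ at $t'$, it again ends at $\varphi(t')\varphi(x)$.

*Step 2: $(\mathrm A_N)$ holds.* Let $g$ have cost $N$. Each word of $g$ gives a pair $(v,x)$, where $x$ is its last letter and $v$ is the class of the rest. Only end moves change this pair. We must show that $x$ determines $v$.

Suppose that $g$ is not a reset, so that no end move has type (R4). Join two descents of $g$ when an end move exchanges them. There are at most three descents, and they cannot form a triangle. Indeed, five sites would then be forced, so $\mathcal F(g)$ would be a single set $I$. By shifting, $I$ would be compatible with a letter $a^{\pm1}$ and with a letter $c^{\pm1}$. Every triangle contains the edge $a$ or the edge $c$, so $I$ would be an inversion set.

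The descents thus form a forest. Two pairs $(v,x)$ and $(v',x)$ are then joined by detours whose concatenation is freely trivial. By $(\mathrm A_{N-1})$, we get $v=v'$.

Suppose that $g$ is a reset, with $\mathcal F(g)=\{N(s)\}$. We define the *root* $t$ of a pair $(v,x)$ by
$$v=t\cdot(s\bar x)\quad\text{if $x$ is positive},\qquad v=\varphi(t)\cdot(\Delta^{-1}s\bar x)\quad\text{if $x$ is negative},$$
the second factor being written as a positive or negative word respectively. The root exists by (P) and (F1), and it is unique by $(\mathrm A_{N-1})$. Together with $x$, it determines $v$. Moves of type (R4), and moves between last letters of the same sign, preserve the root.

Consider a move from $(v,x)$ to $(v',\bar y)$, with $x$ and $y$ positive, and let $t,t'$ be the two roots. Write $\Delta=sys'$. The word $(s\bar x)\,\pi(x,\bar y)\,s'$ labels a path from $t$ to $\varphi(t')$ with all costs less than $N=\operatorname{cost}(t)+kh$.

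For suitable choices of words, this label freely reduces to a positive word for $\Delta$. This is clear for commuting letters. If the long site is occupied, $s\bar x$ ends with $y$. If it is empty, $s'$ begins with $x$. We thus obtain a low $\Delta$-path from $t$ to $\varphi(t')$, and Step 1 gives $t=t'$.

*Step 3: $(\mathrm B_N)$ holds.* Let $ss'$ label a $\Delta$-path that is not low, with $|s|=k$. By (R4), $ts\sim\varphi(t)s'^{-1}$. By $(\mathrm A_N)$, the path then descends to $\varphi(t)$.

*Step 4: $(\mathrm C_N)$ holds.* Let the two paths start at $u$. By (M), they have the same number $\mu$ of ascents. If all edges ascend, we apply (R1) or (R2). If all descend, we apply (F1) and the same moves.

Otherwise, we find on one of the paths a vertex $g$ entered by an ascent $x$ and left by a descent $y$. Thus $x$ and $\bar y$ are descents of $g$.

- For the relation $ac=ca$, we have $\mu=1$, and some path begins with an ascent.
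- For $aba=bab$ and $\mu=2$, the mirror of Lemma 3.8 shows that some path begins with two ascents. After them, $p$ is forced occupied.
- For $aba=bab$ and $\mu=1$, some path begins with an ascent, since otherwise $u$ would end with $ABA$. Two descents follow, so $p$ is forced empty in $g$.

The relation $bcb=cbc$ is symmetric.

If $g$ is not a reset, Lemma 3.7 provides an end move that exchanges $x$ and $\bar y$. Its detour goes around our square or hexagon, so the two paths have the same endpoint by $(\mathrm A_N)$.

If $g$ is a reset, write $g=ts$ with $s$ positive and saturated. The status of the sites of $g$ shows that both paths extend, by a common beginning and a common end, to $\Delta$-paths from $t$. We conclude by $(\mathrm B_N)$ and $(\mathrm A_N)$. ∎

*Proof of Proposition 2.4.* Let $w$ be $k$-accepted, and let $w'$ represent the same braid. The two words have the same exponent sum. If $k=0$ or $k=6$, all letters of $w$ have the same sign, so $|w|\le|w'|$.

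Let $k\in\{2,3,4\}$. By Proposition 3.9, $B_4$ acts on the vertices of $\mathcal G$. The path from $\varepsilon$ labelled $w'$ therefore ends at the class of $w$, whence $\operatorname{cost}(w)\le\operatorname{cost}(w')$. The cost of a word is three times its length, plus $3-k$ times its exponent sum. So $|w|\le|w'|$.

Let $k=1$, the case $k=5$ being its mirror. Let $P$ and $P'$ be the numbers of positive letters of $w$ and $w'$. By (R4), $w=\Delta^Pw_-$ for a negative $1$-accepted word $w_-$. Similarly, $w'=\Delta^{P'}w'_-$ for a negative word $w'_-$. If $P'<P$, the relations (R1) and (R2) transform $w_-$ into a word containing $\Delta^{-1}$. But a run on $\Delta^{-1}$ has no particle, which contradicts Lemma 3.4. Hence $P\le P'$ and $|w|\le|w'|$. ∎

## 4 The ShortLex Normal Form is Regular

*Proof of Theorem 1.1(2).* All words for a given braid have lengths of the same parity. Hence the braid represented by a geodesic $v$ has a geodesic beginning with $y$ if and only if $\bar yv$ is not geodesic.

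Let $L$ be the language of geodesics. The ShortLex normal form is then
$$L\setminus\bigcup_{y<x}\{uxv:\ \bar yxv\notin L\},$$
which is regular. The two growth series count the words of this language and of $L$, so they are rational. ∎

*Proof of Theorem 1.1(3).* We read the input from left to right, maintaining a geodesic $u$ for the prefix read so far. Given the next letter $x$, we keep $ux$ if it is accepted. Otherwise, Proposition 2.3 gives a word of length $|u|-1$ for $ux$. It is geodesic because $u$ is. Each letter takes time $O(\ell)$. ∎

*Proof of Theorem 1.1(4).* Take a valid run on $uxv$. We can replace the step along $x$ by two steps, with every lone particle of a block at its resting site in between. The new run is valid if $x=b^{\pm1}$. It is also valid if $x=a^{\pm1}$ and the run shows no row in the syllable of $x$.

If $x=a^{\pm1}$ and the run shows a row in that syllable, we insert the new letter at that moment, where it changes nothing. Lemma 3.1(1) then moves it next to $x$. The case $x=c^{\pm1}$ is symmetric. ∎

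## 5 The Growth Rate of $B_4$ is $2.938\ldots$

Let $k=3$, so that the cost is three times the length. By Proposition 3.9, $\Delta$ fixes the vertex $\varepsilon$. Since moves preserve cosets, $\mathcal G$ is the Schreier graph of $\langle\Delta\rangle\backslash B_4$, and accepted words are its shortest paths from $\varepsilon$. Let $G(\zeta)$ count its vertices by length.

**Theorem 5.1.** *We have*
$$G(\zeta)=\frac{1+2\zeta^2-2\zeta^3-\zeta^4+2\zeta^5-2\zeta^6}{(1-\zeta)(1-5\zeta+7\zeta^2-3\zeta^3+2\zeta^5)}=1+6\zeta+26\zeta^2+92\zeta^3+296\zeta^4+\cdots$$

*Proof.* Let $\langle r_1,r_2,\ldots\rangle$ count the vertices that end with each of the words $r_i$. These series are invariant under the flip and the mirror. Since descending edges are unique,
$$\langle rx\rangle=\zeta\,(\langle r\rangle-\langle r,\bar x\rangle).$$
In particular, $\langle x\rangle=D:=\zeta G/(1+\zeta)$ for every letter $x$.

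There are four symmetric kinds of resets with series $\alpha=\langle aba\rangle$, and two with series $\beta=\langle acb\rangle$. By Lemma 3.7, there are four symmetric kinds of exceptional vertices, each with series $\gamma=\zeta\beta/(1-\zeta)$. By the same lemma, resets and exceptional vertices are the only vertices with three descents. We set
$$\theta=\beta+\gamma,\qquad Q=\alpha/\zeta,\qquad K=\langle ac\rangle,\qquad H=\langle a,C\rangle.$$

We have $\langle ab\rangle=\langle ba\rangle=\zeta(D-\langle a,B\rangle)$. Computing $\alpha$ from the words $aba$, $abc$ and $bab$ shows that $\langle ab,A\rangle$, $\langle ab,C\rangle$ and $\langle ba,B\rangle$ all equal $M:=\langle ab\rangle-Q$. Sorting vertices by the status of the long sites gives
$$\langle a,B\rangle=2M+\gamma,\qquad\langle ac,B\rangle=\beta+2\gamma,\qquad\langle ab,A,C\rangle=\theta,\qquad\langle ab,BC\rangle=M-\theta.$$
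This yields three equations:
$$Q+M=\zeta(D-2M-\gamma),\qquad\beta=\zeta(K-\beta-2\gamma),\qquad K=\zeta(D-H).$$

By Lemma 3.7(1), a vertex with descents $a$ and $C$ either ends with $Ca$, or is $va$, where $v$ ends with $ab$ or $cb$ and has neither $A$ nor $C$ as a descent. Hence
$$H=\zeta(D-K)+2\zeta(Q-M+\theta).$$

The series $M$ counts the vertices $uA$ with $\rho_u[abp]=2$. Those for which $u$ ends with $BC$ contribute $\beta$. By Lemma 3.6(6), each remaining $u$ is $vb^j$, where $j\ge0$ and $v$ ends with $ab$ but not with $BC$. By (P), the letter $b$ preserves both $\rho[abp]$ and $\rho[abpz]$ when it is already a descent. So every such pair $(v,j)$ occurs. It is unique, because $vb^j$ does not end with $ab$ for $j\ge1$. Hence
$$M=\beta+\zeta(Q+\theta)/(1-\zeta).$$

Finally, inclusion–exclusion on descents gives
$$G-1=6D-(4\alpha+4\langle a,B\rangle+2K+2H)+(4\alpha+2\beta+4\gamma)=6D-8M-2K-2H+2\beta.$$

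Let $P$ be the numerator in the statement. The first five equations give, for some series $Z$,
$$Q=(1-2\zeta)(1+\zeta^3)Z,\qquad\theta=\zeta(1-\zeta+2\zeta^3)Z,\qquad M=2\zeta(1-\zeta)(1+\zeta^3)Z,$$
$$K=(1+\zeta^2)(1-\zeta+2\zeta^3)Z,\qquad\zeta D=PZ.$$
The last equation becomes $(1-\zeta^2)(1-5\zeta+7\zeta^2-3\zeta^3+2\zeta^5)Z=\zeta^2$, and the formula follows. ∎

*Proof of Theorem 1.1(5).* The ball of radius $\ell$ in $B_4$ maps onto the ball of radius $\ell$ in $\mathcal G$. The elements of a fiber have distinct exponent sums, so there are at most $2\ell+1$ of them. Hence both graphs have the same growth rate.

Since $G$ has non-negative coefficients, this rate is the inverse of its smallest positive pole. Setting $\zeta=1/\lambda$ in the quintic factor gives $\lambda^2(\lambda-1)^2(\lambda-3)+2=0$. The largest real root is $2.938\ldots$, and $P$ does not vanish at its inverse. ∎

## 6 Beyond Four Strands

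The spherical and geodesic growth series of $B_4$ can be computed mechanically from the automaton of section 2, but we have not carried out this computation.

Runs make sense for every $n$, with one site for each pair of strands. However, Lemma 3.3 relies on the small number of tournaments on four vertices, and section 3.4 relies on the short list of inversion sets. We make no claim about $n\ge5$. It would be interesting to know whether a suitable validity condition still characterizes geodesics in $B_5$.
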